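\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The strict bound on the Bianchi--Egnell constant]{An elementary proof of the strict upper bound on the Bianchi--Egnell constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of K\"onig's theorem that the best constant in the
Bianchi--Egnell stability inequality lies strictly below $\frac{4s}{d+2s+2}$
whenever $d \geq 2$ and $s \in (0,\frac d2)$. The only input is the sharp Sobolev
inequality, through the Euler--Lagrange equation of its optimizers. The main point
is that Bernoulli's inequality gives the exact distance from the test function to
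the manifold of optimizers. No spectral theory, compactness argument or implicit
function theorem is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $0 < s < \frac d2$ and $p = \frac{2d}{d-2s}$, and write $\|\cdot\|_q$ for the
norm of $L^q(\R^d)$. All functions are real-valued. By a theorem of Lieb \cite{Li},
which for $s=1$ goes back to Aubin \cite{Au} and Talenti \cite{Ta}, the Sobolev
inequality
\begin{equation}
\label{sobolev}
\|(-\Delta)^{s/2} f\|_2^2 \geq S_{d,s} \|f\|_p^2, \qquad f \in \dot H^s(\R^d),
\end{equation}
with its best constant $S_{d,s} > 0$, is an equality for the \emph{bubbles}
\[
\mathcal M := \left\{ x \mapsto c\,(a + |x-b|^2)^{-\frac{d-2s}{2}} \, : \,
a > 0, \ b \in \R^d, \ c \in \R \setminus \{0\} \right\},
\]
and for no other non-zero function.

The stability of \eqref{sobolev} is measured by
\[
c_{BE}(s) := \inf_{f \in \dot H^s(\R^d) \setminus (\mathcal M \cup \{0\})} \mathcal E(f),
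\qquad
\mathcal E(f) := \frac{\|(-\Delta)^{s/2} f\|_2^2 - S_{d,s} \|f\|_p^2}
{\inf_{g \in \mathcal M} \|(-\Delta)^{s/2}(f-g)\|_2^2}.
\]
That $c_{BE}(s) > 0$ is due to Bianchi and Egnell \cite{BiEg} for $s = 1$ and to
Chen, Frank and Weth \cite{ChFrWe} in general; an explicit lower bound for $s=1$ is
given in \cite{DoEsFiFrLo}. In the other direction, linearization at a bubble gives
$c_{BE}(s) \leq \frac{4s}{d+2s+2}$, see \cite{ChFrWe}. This note gives a simpler
proof of the following improvement.

\begin{theorem}[K\"onig \cite{Ko}]
\label{theorem main}
For all $d \geq 2$ and $s \in (0, \frac d2)$,
\[ c_{BE}(s) < \frac{4s}{d+2s+2}. \]
\end{theorem}

This is one of the two strict inequalities behind the existence of a minimizer for
$c_{BE}(s)$ in \cite{Ko-min}. The hypothesis $d \geq 2$ cannot be dropped: for $d=1$
and $s$ close to $\frac12$, Peteranderl, Wei and Wu \cite{PeWeWu} have shown that
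equality holds, as conjectured in \cite{Ko-1d}.

The proof in \cite{Ko} perturbs a bubble by a spherical harmonic of degree two with
positive third moment and expands the $L^p$ norm to third order. A second proof in
\cite{Ko-1d} uses sums of two bubbles on the sphere and rests on the same cubic term.
We take from \cite{Ko} this idea, the test function (up to a rotation of the sphere)
and the parity argument for its third moment. What we replace are the two substantial
results which \cite{Ko} quotes from the literature.

The first is the spectral gap inequality with its cases of equality, which comes from
diagonalizing the conformal fractional Laplacian on the sphere. We need only one
eigenfunction, and we get it by differentiating the equation of the bubbles. The second
is the identification of the bubble nearest to the test function, by an argument based
on the implicit function theorem. We instead integrate Bernoulli's inequality and obtain
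a bound valid for all bubbles at once, in an explicit range of the perturbation
parameter. To our knowledge this last argument is new.

\section{Proof of Theorem \ref{theorem main}}

We begin with some notation. Set
\[
\alpha = \frac{d-2s}{2}, \qquad \beta = \frac{d+2s}{2} = (p-1)\alpha, \qquad
\gamma = \frac{4s}{d+2s+2} = 1 - \frac{\alpha+1}{\beta+1}.
\]
Integrals are over $\R^d$. We equip $\dot H^s(\R^d)$ with the scalar product
$\langle f, g \rangle = S_{d,s}^{-1} \int (-\Delta)^{s/2} f \, (-\Delta)^{s/2} g$
and its norm $\|\cdot\|$, so that \eqref{sobolev} reads $\|f\| \geq \|f\|_p$ and
\[
\mathcal E(f) = \frac{\|f\|^2 - \|f\|_p^2}{\inf_{g \in \mathcal M} \|f-g\|^2}.
\]
Let $\mathcal M_1$ be the set of positive bubbles $h$ with $\|h\| = \|h\|_p = 1$, and
let $U \in \mathcal M_1$ be the multiple of $(1+|x|^2)^{-\alpha}$. Each
$h \in \mathcal M_1$ minimizes $\|f\|^2 - \|f\|_p^2$, and therefore
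\begin{equation}
\label{EL}
\langle h, \varphi \rangle = \int h^{p-1} \varphi
\qquad \text{for all } \varphi \in \dot H^s(\R^d).
\end{equation}

Using $d \geq 2$, define
\[
\omega = \frac{(2x_1, \, 2x_2, \, 1-|x|^2)}{1+|x|^2} \in \R^3, \qquad
Y = \omega_1\omega_2 + \omega_2\omega_3 + \omega_3\omega_1, \qquad
m_k = \int U^p \, Y^k .
\]
Then $|Y| \leq |\omega|^2 \leq 1$. Reflecting $x_1$ or $x_2$ shows that a monomial in
$\omega$ integrates to zero against $U^p$ unless it is even in both $\omega_1$ and
$\omega_2$. There is no such monomial in $Y$, and the only one in $Y^3$ is
$6\,\omega_1^2\omega_2^2\omega_3^2$. Hence
\begin{equation}
\label{moments}
m_1 = 0, \qquad m_2 > 0, \qquad m_3 > 0.
\end{equation}

Our test function is $U + \eps \rho$ with $\rho = UY$. The eigenvalue in the next
proposition is well known (see, e.g., \cite{ChFrWe}), as is the family of bubbles used
to derive it. A degree two harmonic also arises as a second-order term of this family
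in \cite[Section 4]{Ko-1d}.

\begin{proposition}
\label{proposition eigenfunction}
We have $\rho \in \dot H^s(\R^d)$ and, with
$\mu = \frac{\beta(\beta+1)}{\alpha(\alpha+1)} = \frac{p-1}{1-\gamma}$,
\begin{equation}
\label{eigen}
\langle \rho, \varphi \rangle = \mu \int U^{p-1} Y \varphi
\qquad \text{for all } \varphi \in \dot H^s(\R^d).
\end{equation}
\end{proposition}

\begin{proof}
For $\zeta \in \R^3$ with $|\zeta| < 1$, let
$q_\zeta = \sqrt{1-|\zeta|^2}\,/\,(1 - \zeta \cdot \omega)$. Completing the square in
$x$ gives
\[
\frac{q_\zeta(x)}{1+|x|^2} = \frac{\lambda}{1 + \lambda^2 |x-b|^2}, \qquad
\lambda = \frac{1+\zeta_3}{\sqrt{1-|\zeta|^2}}, \quad
b = \frac{(\zeta_1, \zeta_2, 0, \dots, 0)}{1+\zeta_3}.
\]
Thus $U q_\zeta^\alpha = \lambda^\alpha U(\lambda(\,\cdot - b)) \in \mathcal M_1$, and
\eqref{EL} becomes
\[ \langle U q_\zeta^\alpha, \varphi \rangle = \int U^{p-1} q_\zeta^\beta \, \varphi . \]
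The powers of $q_\zeta$ depend smoothly on $\zeta$ in $L^\infty$. So the right side is
a smooth family of bounded functionals on $\dot H^s \subset L^p$, which means that
$U q_\zeta^\alpha$ depends smoothly on $\zeta$ in $\dot H^s$. Now apply
$\partial_{\zeta_1}\partial_{\zeta_2} + \partial_{\zeta_2}\partial_{\zeta_3}
+ \partial_{\zeta_3}\partial_{\zeta_1}$ at $\zeta = 0$. The factor $\sqrt{1-|\zeta|^2}$
does not contribute to these mixed derivatives, so $q_\zeta^t$ turns into $t(t+1) Y$
for $t = \alpha, \beta$. This gives \eqref{eigen}.
\end{proof}

Taking $\varphi = U$ and $\varphi = \rho$ in \eqref{eigen}, we find
$\langle \rho, U \rangle = 0$ and $\|\rho\|^2 = \mu m_2$. Hence
\begin{equation}
\label{norm}
\|U + \eps \rho\|^2 = 1 + \mu m_2 \eps^2 .
\end{equation}

The key step is the computation of the distance to $\mathcal M$. As in
\cite{DoEsFiFrLo, Ko-min}, this amounts to bounding scalar products with elements of
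$\mathcal M_1$.

\begin{proposition}
\label{proposition distance}
If $0 < \eps \leq \frac{\gamma}{p-2}$, then
$\inf_{g \in \mathcal M} \|U + \eps\rho - g\|^2 = \mu m_2 \eps^2$.
\end{proposition}

\begin{proof}
Let $h \in \mathcal M_1$. Bernoulli's inequality $t^{p-1} \geq 1 + (p-1)(t-1)$ at
$t = h/U$ says that
\[ \Phi := U h^{p-1} - (p-1)\, U^{p-1} h + (p-2)\, U^p \geq 0 . \]
We integrate $\Phi$ and $Y\Phi$ term by term. By \eqref{EL} for $h$ and for $U$, by
\eqref{eigen} with $\varphi = h$, and since $m_1 = 0$,
\[
\int \Phi = (p-2)\bigl(1 - \langle U, h \rangle\bigr), \qquad
\int Y \Phi = \Bigl(1 - \frac{p-1}{\mu}\Bigr) \langle \rho, h \rangle
= \gamma \, \langle \rho, h \rangle .
\]
Since $|Y| \leq 1$ and $\Phi \geq 0$, it follows that
$\eps |\langle \rho, h \rangle| \leq 1 - \langle U, h \rangle$. As
$\langle U, h \rangle > 0$ by \eqref{EL}, the function $f = U + \eps \rho$ satisfies
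$|\langle f, h \rangle| \leq 1$. Every $g \in \mathcal M$ is of the form $ch$ with
$c \in \R$ and $h \in \mathcal M_1$, and
\[
\|f - ch\|^2 \geq \|f\|^2 - 2|c| + c^2 \geq \|f\|^2 - 1 = \mu m_2 \eps^2
\]
by \eqref{norm}. Equality holds for $g = U$.
\end{proof}

It remains to expand the $L^p$ norm, as in \cite{Ko}.

\begin{proof}[Proof of Theorem \ref{theorem main}]
Let $\eps \to 0^+$. Since $|Y| \leq 1$ and $m_1 = 0$, the binomial series gives
\[
\|U + \eps\rho\|_p^p = \int U^p (1 + \eps Y)^p
= 1 + \binom p2 m_2 \eps^2 + \binom p3 m_3 \eps^3 + O(\eps^4),
\]
and so
\[
\|U + \eps\rho\|_p^2
= 1 + (p-1) m_2 \eps^2 + \frac{(p-1)(p-2)}{3} \, m_3 \eps^3 + O(\eps^4).
\]
By Proposition \ref{proposition distance}, $U + \eps\rho$ has positive distance from
$\mathcal M$. Together with \eqref{norm} and $1 - \frac{p-1}{\mu} = \gamma$, the same
proposition yields
\[
\mathcal E(U + \eps\rho) = 1 - \frac{\|U + \eps\rho\|_p^2 - 1}{\mu m_2 \eps^2}
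= \gamma - \frac{(p-1)(p-2)\, m_3}{3 \mu \, m_2} \, \eps + O(\eps^2).
\]
By \eqref{moments} and $p > 2$, this is smaller than $\gamma$ for small $\eps > 0$.
Hence $c_{BE}(s) < \gamma$.
\end{proof}

\end{document}
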